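\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\module}{mod}
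\DeclareMathOperator{\pd}{pd}

\title{Toric flips and tilting sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that almost every three-dimensional smooth complete toric
Deligne--Mumford stack has a tilting sheaf, and is therefore derived
equivalent to a finite-dimensional algebra. The stack need not be weak
Fano, or even projective, and its Picard number is arbitrary.
\end{abstract}

\section{Introduction}

A tilting sheaf on a smooth proper stack $\X$ determines a quiver
$\Gamma$ with relations and an equivalence
\[
 D^b \coh \X \cong D^b \module \bC\Gamma .
\]
Ishii and Ueda \cite{IU} used dimer models to find a tilting sheaf, in
fact a sum of line bundles, on every toric stack which is two-dimensional
and weak Fano. Line bundles no longer suffice when either hypothesis is
dropped. It is an open problem whether an equivalence as above still
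exists for every projective toric stack.

We solve this problem for generic toric stacks of dimension three. The
minimal model program provides a generator without self-extensions of
positive degree, and such a generator is tilting as soon as it is a
sheaf. The obstacle is that a sheaf carried through a long series of
flips and blow-ups usually turns into a complex. We avoid it by using a
different chain of birational maps. Given the generators $v_1,\dots,v_m$
of a stacky fan, we introduce many auxiliary lattice vectors, short in
comparison with the $v_i$, and proceed in four stages:
\begin{enumerate}
\item Starting from four auxiliary vectors, we insert further auxiliary
vectors and all the $v_i$ by weighted blow-ups. The resulting stack has a
tilting bundle.
\item A series of blow-downs, supplied by the strong factorization
theorem of Adiprasito and Pak, puts the auxiliary part of the fan into a
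prescribed shape. The resulting stack has a torsion-free tilting sheaf.
\item Flips create the two-dimensional cones spanned by pairs of the
$v_i$. The shape chosen in the previous stage ensures that no curve
produced by a flip is flipped again, and this keeps the generator a
sheaf.
\item Further blow-downs remove the remaining auxiliary vectors.
\end{enumerate}
The lengths of the auxiliary vectors are adjusted along the way so that
the derived category never shrinks, not even under a blow-down.

Let $S$ be a simplicial $2$-sphere with vertices $1,\dots,m$. Write
$\cR_S$ for the space of $m$-tuples of unit vectors in $\bR^3$ such that
the cones spanned by the faces of $S$ form a complete simplicial fan.

\begin{theorem}\label{th:main}
For every compact subset $K \subset \cR_S$ there is a number $r$ with the
following property. If $v_1,\dots,v_m \in \bZ^3$ satisfy $|v_i| \ge r$
for all $i$ and $(v_i/|v_i|)_{i=1}^m \in K$, then the toric stack with
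generators $v_i$ and combinatorial type $S$ has a tilting sheaf.
\end{theorem}

No convexity or divisibility condition is imposed on the $v_i$. The
theorem therefore applies with probability one, in each of the following
senses.

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item Fix $m \ge 4$. Among the three-dimensional complete simplicial
stacky fans with $m$ generators in $[-n,n]^3$, the proportion of those
whose stack has a tilting sheaf tends to $1$ as $n \to \infty$.
\item Let $\X$ be any smooth complete toric threefold, or any
three-dimensional toric stack. Among the subgroups $H$ of prime order $p$
of its torus, the proportion of those for which $[\X/H]$ has a tilting
sheaf tends to $1$ as $p \to \infty$.
\end{enumerate}
\end{corollary}

King \cite{King} conjectured that smooth complete toric varieties have
tilting objects made of line bundles. Hille and Perling \cite{HP1} found
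a surface where this fails. The version for weak Fano stacks proposed by
Borisov and Hua \cite{BH} holds in dimension two \cite{BH,IU}, but Efimov
\cite{Efimov} disproved it in general. Positive results in higher
dimension concern special classes, such as small Picard number
\cite{CM,BH} and the finitely many smooth toric Fano threefolds and
fourfolds \cite{BT,Uehara,PN}. Kawamata \cite{Kawamata} constructed full
exceptional collections on all projective toric stacks, and Orlov
conjectured that strong ones exist \cite[Conjecture 1.6]{Efimov}.

The work closest to ours in method is that of Hille and Perling
\cite{HP2} on rational surfaces and that of Bakhtary \cite{Bakhtary} on
blow-ups along smooth centers. Bakhtary completes a tilting bundle by the
gluing construction of Liu, Vit\'oria and Yang \cite{LVY} and controls
the result through its derived fibers. Proposition \ref{pr:completion}
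adapts this idea to sheaves and toric wall-crossings.

Theorem \ref{th:main} falls short of Orlov's conjecture, even in
dimension three. It does not cover stacks with short generators or nearly
degenerate cones, and in particular it says nothing about a smooth toric
variety itself. We also do not claim that the tilting sheaf is locally
free or that its summands are exceptional.

Section \ref{sc:toric} reviews the birational maps that we use and their
effect on derived categories, and Section \ref{sc:silting} reviews the
gluing of silting objects. Section \ref{sc:wall} carries a tilting sheaf
across one such map. The chain of maps is built in Section \ref{sc:fans}.
Theorem \ref{th:main} and Corollary \ref{cor:main} are proved in Section
\ref{sc:proof}.

\section{Toric stacks and their modifications}\label{sc:toric}

We work over $\bC$. A \emph{stacky fan} is a complete simplicial fan
$\Sigma$ in $N_\bR$, where $N=\bZ^d$, together with a non-zero lattice
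vector $v_k$ on each ray. Put $M=\Hom(N,\bZ)$, embed it in $\bZ^m$ by
pairing with $v_1,\dots,v_m$, and let $G$ be the diagonalizable group
with character group $\widehat G=\bZ^m/M$. The associated \emph{toric
stack} is $[U_\Sigma/G]$, where $U_\Sigma \subset \bC^m$ is the set of
points $z$ such that the $v_k$ with $z_k=0$ span a cone of $\Sigma$
\cite{BCS}. It is smooth and proper, and its generic stabilizer is
trivial.

A character $\chi\in\widehat G$ defines a line bundle $\cO(\chi)$. Every
coherent sheaf on an open substack of $[\bC^m/G]$ comes from a finitely
generated graded module, and so has a finite resolution by sums of such
line bundles.

\begin{definition}
A \emph{modification} from $\Sigma_-$ to $\Sigma_+$ is given by disjoint
sets $A$ and $B$ of indices with a linear relation, unique up to scale,
\begin{equation}\label{eq:relation}
 \sum_{i\in A} a_i v_i=\sum_{j\in B} b_j v_j,
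 \qquad a_i,b_j\in\bZ_{>0},
\end{equation}
and is of one of the following kinds.
\begin{enumerate}
\item A \emph{blow-up}: $B=\{j\}$, the set $A$ spans a cone of
$\Sigma_-$, and $\Sigma_+$ is the stellar subdivision of $\Sigma_-$ at
$v_j$.
\item A \emph{blow-down}: $A=\{i\}$, the set $B$ spans a cone of
$\Sigma_+$, and $\Sigma_-$ is the stellar subdivision of $\Sigma_+$ at
$v_i$.
\item A \emph{flip}: $d=3$, $|A|=|B|=2$, and $\Sigma_+$ arises from
$\Sigma_-$ by replacing the diagonal $A$ of the quadrangular cone spanned
by $A\cup B$ with the diagonal $B$.
\item A \emph{fibration}: $B=\emptyset$, every maximal cone of $\Sigma_+$
contains all but one of the $v_i$ with $i\in A$, and $\Sigma_-$ and its
stack are empty.
\end{enumerate}
Put $\eta_+=\sum a_i$ and $\eta_-=\sum b_j$. The modification is
\emph{ascending} if $\eta_+\ge\eta_-$.
\end{definition}

We allow $|A|=|B|=1$. Such a modification only changes the generator of
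one ray. It is called a \emph{rescaling}, and counts both as a blow-up
and as a blow-down. It is ascending when it lengthens the generator.

In all four cases, the maximal cones which change are spanned by the sets
$(A\cup B\cup\rho)\setminus\{k\}$. Here $\rho$ runs over a family of sets
of further generators, and $k$ runs over $A$ for $\Sigma_+$ and over $B$
for $\Sigma_-$. Take one coordinate for each generator of either fan, and
define $G$ using all of them. Let $U$ be the set of points $z$ such that
$\{k \mid z_k=0\}$ is contained in some $A\cup B\cup\rho$ or in the set
of generators of an unchanged maximal cone. Then $\fX=[U/G]$ contains the
stacks of $\Sigma_+$ and $\Sigma_-$ as the open substacks
\[
 \X_+=\fX\setminus\{z_A=0\},\qquad \X_-=\fX\setminus\{z_B=0\}.
\]
Let $q:\fX\to\Xbar$ be the good quotient, so that $q_*$ is exact, and let
$f_\pm:\X_\pm\to\Xbar$ be its restrictions. The affine charts of the
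toric variety $\Xbar$ correspond to the cones spanned by the
$A\cup B\cup\rho$ and to the unchanged cones. For a blow-up, $f_-$ is the
map to the coarse moduli space, and for a blow-down the same is true of
$f_+$.

The relation \eqref{eq:relation} defines a homomorphism
$\deg:\widehat G\to\bZ$. The coordinate $z_k$ has degree $a_k$ for
$k\in A$, degree $-b_k$ for $k\in B$, and degree $0$ otherwise. For an
interval $I\subset\bZ$, let $\cW_I\subset D^b\coh\fX$ be the thick
subcategory generated by the $\cO(\chi)$ with $\deg\chi\in I$. The next
two lemmas are standard; see \cite{VdB,Kawamata,HL,BFK}. We include the
proofs because we need them locally over $\Xbar$ and without
projectivity.

\begin{lemma}\label{lm:window}
\begin{enumerate}
\item The map $q_*\cO(\chi)\to Rf_{+*}\cO(\chi)$ is an isomorphism if
$\deg\chi>-\eta_+$. The map $q_*\cO(\chi)\to Rf_{-*}\cO(\chi)$ is an
isomorphism if $\deg\chi<\eta_-$.
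\item If $I$ has $\eta_\pm$ elements, then the restriction
$\cW_I\to D^b\coh\X_\pm$ is an equivalence. The same holds over any open
subset of $\Xbar$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a chart meeting $\{z_A=0\}$, the local cohomology of $\cO$ along this
locus is spanned by monomials with negative exponents in $A$ and
non-negative exponents in $B$. They have degree at most $-\eta_+$.
Likewise, the local cohomology along $\{z_B=0\}$ lies in degrees at least
$\eta_-$. This proves (1), and hence full faithfulness in (2).

The Koszul complex of $z_A$ is exact on $\X_+$. Its two end terms are
line bundles whose degrees differ by $\eta_+$, and all other degrees lie
strictly between them. By induction, the line bundles with degrees in $I$
generate all $\cO(\chi)$, and hence $D^b\coh\X_+$. The argument for
$\X_-$ is the same.
\end{proof}

Put $\fZ=\{z_A=z_B=0\}\subset\fX$, and let $G_0\subset G$ be the
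one-dimensional subgroup acting trivially on the remaining coordinates.
Replacing $G$ by $G/G_0$ in the presentation of $\fZ$ gives a toric stack
$\Z$ of dimension $d+1-|A|-|B|<d$, the \emph{center} of the modification.
The category $\coh\fZ$ is a direct sum of copies of $\coh\Z$ indexed by
the characters of $G_0$. Let $D^b(\fZ)_s$ be the direct summand of
$D^b\coh\fZ$ generated by the $\cO(\chi)$ of degree $s$. It is a finite
sum of copies of $D^b\coh\Z$.

Let $\iota$ be the inclusion of $\{z_B=0\}$ in $\fX$, and let $\pi$ be
the vector bundle projection from $\{z_B=0\}$ to $\fZ$. The functor
$\kappa=\iota_*\pi^*$ sends sheaves to sheaves.

\begin{lemma}\label{lm:sod}
Suppose that $c\ge s+\eta_-$. Then $\kappa$ is fully faithful on
$D^b(\fZ)_s$, and there is a semiorthogonal decomposition
\[
 \cW_{[s,c]}=\langle\,\kappa D^b(\fZ)_s,\ \cW_{[s+1,c]}\,\rangle .
\]
The first component of $F\in\cW_{[s,c]}$ is $\kappa((F|_\fZ)_s)$, where
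$F|_\fZ$ is the derived restriction. Moreover,
$q_*((\kappa E)(-\chi))=0$ for $E\in D^b(\fZ)_s$ and $\deg\chi>s$.
\end{lemma}

\begin{proof}
The object $\pi_*\pi^*E$ has components only in degrees at most $s$, and
its component of degree $s$ is $E$. This gives the last assertion. It
also shows that restriction to $\fZ$ induces an isomorphism
\[
 \RHom(F,\kappa E)\cong\RHom((F|_\fZ)_s,E)
\]
for $F=\cO(\chi)$ with $\deg\chi\ge s$, and hence for all
$F\in\cW_{[s,c]}$. If $\deg\chi=s$, then the Koszul complex of $z_B$
shows that the kernel of $\cO(\chi)\to\kappa\cO_\fZ(\chi)$ lies in
$\cW_{[s+1,s+\eta_-]}$. Therefore $\kappa E\in\cW_{[s,c]}$ and
$(\kappa E|_\fZ)_s=E$, and the two subcategories generate $\cW_{[s,c]}$.
\end{proof}

\section{Silting objects and tilting objects}\label{sc:silting}

An object $P$ of a triangulated category is \emph{silting} if it
generates the category as a thick subcategory and $\Hom(P,P[k])=0$ for
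$k>0$. It is \emph{tilting} if this vanishing holds for all $k\ne0$. A
sheaf has no self-extensions of negative degree, so a silting sheaf is
tilting. A tilting object $T$ on a toric stack $\X$ yields an equivalence
$D^b\coh\X\cong D^b\module\End(T)$ \cite{Bondal,Rickard}.

We use the following fact from \cite[Section 2]{AI}. If $P$ is silting
and $\Hom(P,F[k])=0$ for $k>0$, then $F$ is built from the objects
$P[k]$, $k\ge0$, by extensions and direct summands. The construction in
the next lemma is that of \cite{LVY}.

\begin{lemma}\label{lm:glue}
Let $\cD=\langle\cK,\cD'\rangle$ be a semiorthogonal decomposition of a
thick subcategory of the derived category of a toric stack, so that each
$F\in\cD$ sits in a triangle $F'\to F\to F''$ with $F'\in\cD'$ and
$F''\in\cK$. Let $P'$ and $Q$ be silting objects of $\cD'$ and $\cK$.
Then $\cD$ has a silting object $P=P'\oplus R$ such that, for all
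$F\in\cD$ and $h\ge0$:
\begin{enumerate}
\item if $\Hom(P',F[k])$ and $\Hom(Q,F''[k])$ vanish for $k>0$, then so
does $\Hom(P,F[k])$;
\item if $\Hom(P',F[k])$ and $\Hom(Q,F[k])$ vanish for $k<-h$, then so
does $\Hom(P,F[k])$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $R=Q$. If $\Hom(R,P'[n])\ne0$ for some $n>0$, take the largest
such $n$, and replace $R$ by the fiber of the map $R\to P'[n]^{\oplus l}$
given by a basis of this space. The new object has no maps to $P'[k]$ for
$k\ge n$. After finitely many steps we have $\Hom(R,P'[k])=0$ for $k>0$,
and a triangle
\[
 C\to R\to Q
\]
in which $C$ is an iterated extension of objects $P'[k]$ with $k\ge0$.
This triangle gives (2).

Under the hypothesis of (1), the object $F'$ is built from the $P'[k]$
with $k\ge0$, so that $\Hom(R,F'[k])=0$ for $k>0$. Since
$\Hom(R,F''[k])=\Hom(Q,F''[k])$, assertion (1) follows. Finally, $P$
generates $\cD$, and (1) applied to $F=P$ shows that it is silting.
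\end{proof}

\section{A tilting sheaf on an ascending modification}\label{sc:wall}

Fix an ascending modification and a tilting sheaf $T$ on $\X_-$. For
$w\in\bZ$, let $\widetilde T\in\cW_{[w,w+\eta_--1]}$ be the lift of $T$
given by Lemma \ref{lm:window}, and put
\[
 \Phi_wT=\widetilde T|_{\X_+}.
\]
For a sheaf $F$ and a point $x$, let $\pd_xF$ be the projective dimension
of the stalk on an \'etale chart, with $\pd_x0=0$. By the
Auslander--Buchsbaum formula, $\pd_xF$ is at most the codimension of $x$.
A point of positive codimension is an associated point of $F$ exactly
when equality holds.

\begin{proposition}\label{pr:completion}
Assume that the center $\Z$ has a tilting bundle and that $\Phi_wT$ is a
sheaf. Then $\Phi_wT$ is a direct summand of a tilting sheaf $T_+$ on
$\X_+$ with
\[
 \pd_xT_+=\pd_x\Phi_wT
\]
for all points $x$. In particular, $T_+$ is locally free if $\Phi_wT$ is,
and the two sheaves have the same associated points of positive
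codimension.
\end{proposition}

\begin{proof}
Put $c=-w$ and $s_\pm=c-\eta_\pm+1$, so that $s_+\le s_-$. The derived
dual $P_{s_-}=\widetilde T^\vee$ is a silting object of $\cW_{[s_-,c]}$.
For $s=s_--1,\dots,s_+$, choose a tilting bundle $Q_s$ in $D^b(\fZ)_s$.
Apply Lemma \ref{lm:glue} to $P_{s+1}$, $\kappa Q_s$ and the
decomposition of Lemma \ref{lm:sod} to obtain a silting object $P_s$ of
$\cW_{[s,c]}$. Then $T_+=(P_{s_+}|_{\X_+})^\vee$ is a silting object on
$\X_+$ containing $\Phi_wT$ as a direct summand.

Let $x:\operatorname{Spec}\bC\to\X_+$ be a point, and put
$h=\pd_x\Phi_wT$. Let $F\in\cW_{[s_+,c]}$ be the lift of the skyscraper
sheaf $\cO_x=x_*\bC$, and let $F_s$ be its image under the right adjoint
of the inclusion of $\cW_{[s,c]}$. We claim that
\begin{equation}\label{eq:range}
 \Hom(P_s,F[k])=\Hom(P_s,F_s[k])=0
 \qquad\text{unless } -h\le k\le 0 .
\end{equation}
For $s=s_-$ these groups are the cohomology of the derived fiber
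$Lx^*\Phi_wT$, so the claim holds. We pass from $s+1$ to $s$ using Lemma
\ref{lm:glue}. Since $\kappa Q_s$ is a sheaf,
\[
 \Hom(\kappa Q_s,F_s[k])=\Hom_{\X_+}(\kappa Q_s,\cO_x[k])=0
 \qquad (k<0),
\]
which gives the lower bound.

For the upper bound, we must show that $\Hom(Q_s,E_s[k])=0$ for $k>0$,
where $E_s=(F_s|_\fZ)_s$. If $\deg\chi\in[s,c]$, then Lemmas \ref{lm:sod}
and \ref{lm:window} give
\begin{equation}\label{eq:sky}
 q_*(F_s(-\chi))\cong q_*(F(-\chi))\cong Rf_{+*}(\cO_x(-\chi)).
\end{equation}
This is a sheaf supported at the point $f_+(x)$. Over an affine open
subset of $\Xbar$, the $\cO(\chi)$ are projective objects. Hence $F_s$ is
represented there by a bounded complex whose terms are direct summands of
sums of $\cO(\chi)$ with $\deg\chi\in[s,c]$. If the last term lies in
positive degree, then \eqref{eq:sky} shows that the differential into it
is a split surjection, and the term can be removed. Thus $F_s$ has
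cohomology only in non-positive degrees. The same argument shows that
$F_s$ vanishes over the complement of $f_+(x)$. The coarse moduli space
of $\Z$ embeds in $\Xbar$, so $E_s$ is supported at no more than one
point, and it too lies in non-positive degrees. Since $Q_s$ is a vector
bundle, the required vanishing follows. This proves \eqref{eq:range}.

For $s=s_+$, the claim says that the minimal free complex representing
$T_+$ at $x$ lies in degrees $[-\pd_x\Phi_wT,0]$. The same then holds at
a non-closed point, by comparison with a general closed point of its
closure. Suppose that $T_+$ has cohomology in negative degrees, and
localize at a generic point of the support of this cohomology. We obtain
a free complex in non-positive degrees whose length is at most the depth
of the local ring, and whose negative cohomology is non-zero and of
finite length. This contradicts the acyclicity lemma of Peskine and
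Szpiro \cite{PS}. Therefore $T_+$ is a sheaf, and hence tilting, with
$\pd_xT_+\le\pd_x\Phi_wT$. The reverse inequality holds for any direct
summand.
\end{proof}

We now give conditions under which $\Phi_wT$ is a sheaf. For a flip, let
$C_-\subset\X_-$ and $C_+\subset\X_+$ be the curves corresponding to the
cones spanned by $A$ and by $B$. They are the fibers of $f_-$ and $f_+$
over a point $o\in\Xbar$.

\begin{lemma}\label{lm:transport}
The following hold for all sufficiently large $w$.
\begin{enumerate}
\item For a blow-up, $\Phi_wT$ is a vector bundle if $T$ is.
\item For a blow-down, $\Phi_wT$ is a sheaf. If $Y\subset\Xbar$ is closed
and $T$ has no associated point in $f_-^{-1}(Y)$, then $\Phi_wT$ has none
in $f_+^{-1}(Y)$.
\item For a flip, assume that $T$ has no associated point in $C_-$. Then
$\Phi_wT$ is a sheaf, and no closed point of $C_+$ is an associated point
of it.
\end{enumerate}
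\end{lemma}

\begin{proof}
(1) Here $f_-$ is the coarse moduli map. Over an affine open subset of
$\Xbar$, the bundle $T$ is therefore a direct summand of a sum of line
bundles $\cO(\chi)$. The coordinate $z_j$, where $B=\{j\}$, is invertible
on $\X_-$ and has degree $-\eta_-$, so we may take all these degrees in
$[w,w+\eta_--1]$. By Lemma \ref{lm:window}(2), the lift $\widetilde T$ is
locally a direct summand of the same sum on $\fX$.

For the other two parts, write $T'=\Phi_wT$, and let $\chi$ range over
the characters with $-w-\eta_+<\deg\chi\le-w$. Lemma \ref{lm:window}(1)
gives
\begin{equation}\label{eq:push}
 Rf_{+*}(T'(\chi))\cong q_*(\widetilde T(\chi))\cong Rf_{-*}(T(\chi)).
\end{equation}
Fix a coherent sheaf $\widehat T$ on $\fX$ extending $T$, together with a
finite resolution of it by line bundles. For large $w$, Lemma
\ref{lm:window}(1) applies to every term of this resolution twisted by
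$\chi$. The right side of \eqref{eq:push} is then the sheaf
$q_*(\widehat T(\chi))$. By Lemma \ref{lm:window}(2), a coherent sheaf
$H$ on $\X_+$ vanishes if $Rf_{+*}(H(\chi))=0$ for all these $\chi$.

(2) The functor $f_{+*}$ is exact. Applying the last remark to the
cohomology sheaves of $T'$ shows that $T'$ is a sheaf. A non-zero
subsheaf of $T'$ supported over $Y$ gives, for some $\chi$, a non-zero
subsheaf of $f_{-*}(T(\chi))$ supported on $Y$. This is excluded by the
hypothesis.

(3) Let $H^k$ be the $k$-th cohomology sheaf of $T'$. The fibers of $f_+$
have dimension at most one, so there are exact sequences
\[
 0\to R^1f_{+*}(H^{k-1}(\chi))\to R^kf_{+*}(T'(\chi))
 \to f_{+*}(H^k(\chi))\to0 .
\]
The middle term vanishes for $k\ne0$. For $k=0$ it is $f_{-*}(T(\chi))$,
which by hypothesis has no non-zero subsheaf supported at $o$. The left
term is always supported at $o$, so it vanishes for all $k$. Hence
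$Rf_{+*}(H^k(\chi))=0$ for $k\ne0$, and $T'$ is a sheaf. A non-zero
subsheaf of $T'$ supported at a closed point of $C_+$ would give a
non-zero subsheaf of some $f_{-*}(T(\chi))$ supported at $o$.
\end{proof}

The hypothesis on the center in Proposition \ref{pr:completion} always
holds in dimension three:

\begin{lemma}\label{lm:centers}
A toric stack of dimension at most two has a tilting bundle.
\end{lemma}

\begin{proof}
We use induction on the dimension and then on the number of rays. The
case of a point is trivial. In dimension one or two, the coarse moduli
space is projective and the canonical class of the stack is not nef. The
contraction of a negative extremal ray is divisorial or of fiber type,
and exhibits the stack as $\X_+$ for an ascending blow-up or a fibration
\cite{Reid,Kawamata}. In the first case, apply Lemma
\ref{lm:transport}(1) and Proposition \ref{pr:completion}. In the second,
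apply Proposition \ref{pr:completion} with $T=0$.
\end{proof}

\section{A chain of fans}\label{sc:fans}

In this section fans are complete and simplicial but need not be
rational, and lengths of generators are ignored. We regard a fan in
$\bR^3$ as a triangulation of the unit sphere, and call a point of the
sphere \emph{rational} if its ray is. Modifications are defined as
before, with real coefficients in \eqref{eq:relation}.

\begin{theorem}[{Adiprasito and Pak \cite[Theorem 1.1]{AP}}]\label{th:AP}
Two geometric simplicial complexes in $\bR^n$ with rational vertices and
the same underlying polyhedron have a common subdivision, which is
obtained from each of them by finitely many stellar subdivisions at
rational points.
\end{theorem}

\begin{proposition}\label{pr:chain}
Let $\Sigma$ be a fan in $\bR^3$ with vertices $e_1,\dots,e_m$. There is
a chain of modifications
\[
 \emptyset\xrightarrow{\text{fibration}}\Sigma^0
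 \xrightarrow{\text{blow-ups}}\Sigma^1
 \xrightarrow{\text{blow-downs}}\Sigma^2
 \xrightarrow{\text{flips}}\Sigma^3
 \xrightarrow{\text{blow-downs}}\Sigma
\]
with the following properties, where the vertices other than the $e_i$
are called auxiliary.
\begin{enumerate}
\item All auxiliary vertices are rational.
\item In each modification, $A$ consists of auxiliary vertices.
\item If $B$ contains some $e_i$, then $|A|+|B|=4$.
\item In each flip, $B$ contains some $e_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: small triangles around the $e_i$.}
Choose a rational point $c_\sigma$ in the interior of each triangle
$\sigma$ of $\Sigma$, and a point $c_\tau$ in the interior of each edge
$\tau$. The triangles $(e_i,c_\tau,c_\sigma)$ with
$e_i\in\tau\subset\sigma$ subdivide $\Sigma$. The open stars $V_i$ of the
$e_i$ in this subdivision are pairwise disjoint.

Take a sufficiently fine iterated barycentric subdivision of the boundary
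of a rational simplex containing the origin in its interior, and move it
by a general element of $GL_3(\bQ)$ near the identity. This gives a
rational fan $\Sigma^0$ with four rays and an iterated rational blow-up
$\Sigma'$ of it, such that each $e_i$ lies in the interior of a closed
triangle $t_i\subset V_i$ of $\Sigma'$, and each vertex of $t_i$ lies in
the interior of some triangle $(e_i,c_\tau,c_\sigma)$.

\emph{Step 2: the fan $\Sigma^3$.}
For each edge $\tau$ of each triangle $\sigma$, choose a rational point
$c_{\sigma\tau}$ in the interior of the triangle spanned by $\tau$ and
$c_\sigma$. If these points are close enough to the $c_\tau$, then
\begin{itemize}
\item they lie outside all the $t_i$;
\item each vertex of $t_i$ lies in the interior of some triangle
$(e_i,c_{\sigma\tau},c_\sigma)$;
\item if $\tau=\sigma\cap\sigma'$, then the arc from $c_{\sigma\tau}$ to
$c_{\sigma'\tau}$ crosses $\tau$ at an interior point.
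\end{itemize}
Subdivide $\Sigma$ at the $c_\sigma$, then at the $c_{\sigma\tau}$, and
then at the vertices of the $t_i$. A triangle
$(e_i,c_{\sigma\tau},c_\sigma)$ contains at most two of the last points.
If it contains two, name them $p,p'$ so that $p'$ is not in the closed
triangle $(p,c_{\sigma\tau},c_\sigma)$, and insert $p$ first. The point
$p'$ is not on the arc from $e_i$ to $p$, because $e_i$ is interior to
$t_i$. So $p'$ lies in the interior of a triangle with vertex $e_i$.

Let $\Sigma^3$ be the result. Every subdivision took place at an interior
point of a triangle, and the three vertices of $t_i$ are adjacent to
$e_i$ in $\Sigma^3$.

\emph{Step 3: the fan $\Sigma^2$.}
We describe the flips in reverse. First replace each edge
$\tau=\sigma\cap\sigma'$ of $\Sigma$ by the edge
$(c_{\sigma\tau},c_{\sigma'\tau})$. After this, no two of the $e_i$ are
adjacent.

Fix $i$ and two vertices $p,p'$ of $t_i$. Let $p=u_0,u_1,\dots,u_n=p'$ be
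the neighbors of $e_i$, in order, whose images in $\bR^3/\bR e_i$ lie in
the cone spanned by the images of $p$ and $p'$. After scaling by positive
numbers, we can write
\[
 u_k=(1-\beta_k)\,p+\beta_k\,p'-\gamma_k\,e_i,
 \qquad 0=\beta_0<\dots<\beta_n=1 .
\]
Here $\gamma_0=\gamma_n=0$, while $\gamma_k>0$ for $0<k<n$ since
$u_k\notin t_i$. Suppose that $n\ge2$, and let $k$ be the first index at
which $\gamma_k$ is maximal. Writing
$\beta_k=(1-\alpha)\beta_{k-1}+\alpha\beta_{k+1}$, we obtain
\[
 (1-\alpha)\,u_{k-1}+\alpha\,u_{k+1}=u_k+\gamma\,e_i,
 \qquad 0<\alpha<1,\quad\gamma>0 .
\]
We may therefore replace the edge $(e_i,u_k)$ by $(u_{k-1},u_{k+1})$.
This lowers $n$ and does not affect the star of any other $e_j$.
Repeating the operation, we reach a fan $\Sigma^2$ in which the only
neighbors of each $e_i$ are the vertices of $t_i$. Every edge removed in
this step contains some $e_i$, and every edge inserted joins two
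auxiliary vertices.

\emph{Step 4: the fan $\Sigma^1$.}
Let $\Sigma''$ be the blow-up of $\Sigma'$ at $e_1,\dots,e_m$, and let
$\Omega$ be the complement of the interiors of the $t_i$. Each of
$\Sigma''$ and $\Sigma^2$ consists of a rational triangulation of
$\Omega$ together with the joins of the $e_i$ with the induced
triangulations of $\partial t_i$. A fan of this form is determined by its
restriction to $\Omega$, and the form is preserved by stellar
subdivisions at rational points of $\Omega$. It thus suffices to find a
common iterated rational stellar subdivision of $\Sigma''|_\Omega$ and
$\Sigma^2|_\Omega$.

For each plane spanned by an edge of $\Sigma^2|_\Omega$, subdivide the
edges of $\Sigma''|_\Omega$ which cross it, one at a time, at their
crossing points. Each such subdivision lowers the number of crossing
edges, so we end with a refinement of $\Sigma^2|_\Omega$. Now project
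both triangulations radially onto the polyhedron formed by the flat
triangles spanned by the primitive generators of $\Sigma^2|_\Omega$, and
apply Theorem \ref{th:AP}. This gives $\Sigma^1$.

The relation \eqref{eq:relation} for a subdivision at a point of $\Omega$
involves only auxiliary vertices. Properties (1)--(4) are now immediate
from the construction.
\end{proof}

\section{A tilting sheaf on a generic toric threefold}\label{sc:proof}

We first choose lengths for the vertices in Proposition \ref{pr:chain}.
The $e_i$ are regarded as unit vectors.

\begin{lemma}\label{lm:lengths}
There are $\varepsilon>0$ and $r>0$ with the following property. If
$v_i\in\bZ^3$ satisfy $|v_i|\ge r$ and
$\bigl|v_i/|v_i|-e_i\bigr|<\varepsilon$ for all $i$, then the chain of
Proposition \ref{pr:chain}, with $v_i$ in place of $e_i$ and with
rescalings inserted, can be realized by ascending modifications of stacky
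fans.
\end{lemma}

\begin{proof}
We assign rational vectors to the auxiliary vertices, working backwards
from $\Sigma$. Consider a modification whose target has already received
its vectors. If it is a blow-down, choose a rational vector on the one
new ray of the source, which is the ray in $A$. Otherwise, replace the
vectors of the target indexed by $A$ by smaller rational multiples, and
use the resulting vectors for the source as well. In the forward
direction, this replacement is a sequence of ascending rescalings. In
either case, taking the vectors in $A$ short enough makes the
coefficients $a_i$ as large as we like while the $b_j$ stay fixed. So we
can arrange that $\sum a_i>\sum b_j$.

Multiply all the vectors, including the $e_i$, by a common denominator
$r$ of the auxiliary vectors. Next replace $re_i$ by $rv_i/|v_i|$. For
small $\varepsilon$, each of the finitely many fans remains a fan. The
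relations involving only auxiliary vectors do not change. By Proposition
\ref{pr:chain}(3), every other relation involves four vectors of which
any three are independent, so its signs and the strict inequality
persist. Finally, lengthen $rv_i/|v_i|$ to $v_i$. These vectors never
belong to $A$, so this can only decrease the coefficients $b_j$. All
vectors are now integral, and the relations can be scaled to have integer
coefficients.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By compactness, it suffices to treat the $v_i$ of Lemma \ref{lm:lengths}
for a fixed $(e_i)\in\cR_S$. All centers in the chain have tilting
bundles by Lemma \ref{lm:centers}. Starting with $T=0$, we apply
Proposition \ref{pr:completion} to each modification in turn, with $w$
sufficiently large.

By Lemma \ref{lm:transport}(1), we obtain a tilting bundle at $\Sigma^1$.
By Lemma \ref{lm:transport}(2), applied to all proper closed subsets $Y$,
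we obtain a torsion-free tilting sheaf at $\Sigma^2$.

Between $\Sigma^2$ and $\Sigma^3$, call an invariant curve
\emph{auxiliary} if its cone is spanned by two auxiliary vectors. We
claim that the following condition is preserved:
\begin{center}
$(\ast)$\quad no associated point of the tilting sheaf lies on an
auxiliary curve.
\end{center}
It holds at $\Sigma^2$, and rescalings preserve it by Lemma
\ref{lm:transport}(2). For a flip, Proposition \ref{pr:chain} says that
$C_-$ is auxiliary and $C_+$ is not. So $(\ast)$ provides the hypothesis
of Lemma \ref{lm:transport}(3), and $\Phi_wT$ is a sheaf. It agrees with
$T$ away from $C_+$, and the auxiliary curves of $\X_+$ are proper
transforms of those of $\X_-$. An associated point violating $(\ast)$
would therefore lie on both $C_+$ and an auxiliary curve. It would be a
closed point of $C_+$, which Lemma \ref{lm:transport}(3) excludes. This
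proves the claim, and gives a tilting sheaf at $\Sigma^3$.

The remaining modifications are blow-downs and rescalings. By Lemma
\ref{lm:transport}(2) they require no condition on the sheaf, and we
arrive at a tilting sheaf on the given stack.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(1) Fix $\delta>0$, and consider the tuples in $([-n,n]^3\cap\bZ^3)^m$
with
\[
 |\det(v_i,v_j,v_k)|\ge\delta n^3\qquad\text{for all } i<j<k .
\]
They satisfy $|v_i|\ge\delta n/3$. Their directions lie in the compact
set $K_\delta$ of tuples of unit vectors all of whose determinants have
absolute value at least $\delta/3^{3/2}$. A tuple in $K_\delta$ belongs
to $\cR_S$ exactly when the induced map from $S$, suitably oriented, to
the unit sphere preserves the orientation of every triangle and has
degree one. This condition is locally constant on $K_\delta$, so
$K_\delta\cap\cR_S$ is compact. There are finitely many types $S$ with
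$m$ vertices. Hence, for large $n$, Theorem \ref{th:main} applies to
every stacky fan on every such tuple.

The limiting proportion of the excluded tuples tends to $0$ with
$\delta$. A positive proportion of all tuples carry a stacky fan, and
each tuple carries a bounded number of them. The assertion follows.

(2) The $p^2+p+1$ subgroups $H$ of order $p$ correspond to the
sublattices $M'\subset M$ of index $p$. The stack $[\X/H]$ is the toric
stack with the same generators $v_i$, regarded in the lattice dual to
$M'$. A vector of $M\setminus pM$ lies in $p+1$ of these sublattices. For
$0<\delta<1$, there are at most $27\delta^3p$ non-zero vectors in $M$ of
length less than $\delta p^{1/3}$, and none of them is in $pM$. So the
proportion of sublattices containing such a vector is at most
$27\delta^3$.

For every other $M'$, Mahler's compactness theorem gives a basis of
$p^{-1/3}M'$ forming the rows of a matrix $g$ in a compact subset of
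$GL_3(\bR)$ which depends only on $\delta$. In the corresponding
coordinates, the generators of $[\X/H]$ are $p^{1/3}gv_i$. Their
directions stay in a compact subset of $\cR_S$, and their lengths tend to
infinity uniformly with $p$. Theorem \ref{th:main} therefore applies for
large $p$. Letting $\delta\to0$ completes the proof.
\end{proof}

\begin{remark}
The two limitations of the argument are visible in the proof. The bound
$|v_i|\ge r$ is needed only to make the auxiliary vectors integral in
Lemma \ref{lm:lengths}. The main restriction on the dimension comes from
Lemma \ref{lm:transport}(3), which uses that $f_+$ has one-dimensional
fibers. In higher dimension the corresponding chain would contain flips
with $|A|\ge3$, and for these a condition on associated points is not
enough to keep $\Phi_wT$ a sheaf. Proposition \ref{pr:completion} itself
holds in every dimension.
\end{remark}

\begin{thebibliography}{99}

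\bibitem{AP} K.~Adiprasito and I.~Pak, \emph{All triangulations have a
common stellar subdivision}, arXiv:2404.05930.

\bibitem{AI} T.~Aihara and O.~Iyama, \emph{Silting mutation in
triangulated categories}, J. Lond. Math. Soc. \textbf{85} (2012).

\bibitem{Bakhtary} P.~Bakhtary, \emph{Tilting bundles on blowups along
smooth centers}, arXiv:2612.43269.

\bibitem{BFK} M.~Ballard, D.~Favero and L.~Katzarkov, \emph{Variation of
geometric invariant theory quotients and derived categories}, J. Reine
Angew. Math. \textbf{746} (2019).

\bibitem{BT} A.~Bernardi and S.~Tirabassi, \emph{Derived categories of
toric Fano 3-folds via the Frobenius morphism}, Matematiche \textbf{64}
(2009).

\bibitem{Bondal} A.~Bondal, \emph{Representations of associative algebras
and coherent sheaves}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{53} (1989).

\bibitem{BCS} L.~Borisov, L.~Chen and G.~Smith, \emph{The orbifold Chow
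ring of toric Deligne--Mumford stacks}, J. Amer. Math. Soc. \textbf{18}
(2005).

\bibitem{BH} L.~Borisov and Z.~Hua, \emph{On the conjecture of King for
smooth toric Deligne--Mumford stacks}, Adv. Math. \textbf{221} (2009).

\bibitem{CM} L.~Costa and R.~M.~Mir\'o-Roig, \emph{Tilting sheaves on
toric varieties}, Math. Z. \textbf{248} (2004).

\bibitem{Efimov} A.~Efimov, \emph{Maximal lengths of exceptional
collections of line bundles}, J. Lond. Math. Soc. \textbf{90} (2014),
arXiv:1010.3755.

\bibitem{HL} D.~Halpern-Leistner, \emph{The derived category of a GIT
quotient}, J. Amer. Math. Soc. \textbf{28} (2015).

\bibitem{HP1} L.~Hille and M.~Perling, \emph{A counterexample to King's
conjecture}, Compos. Math. \textbf{142} (2006).

\bibitem{HP2} L.~Hille and M.~Perling, \emph{Tilting bundles on rational
surfaces and quasi-hereditary algebras}, Ann. Inst. Fourier \textbf{64}
(2014).

\bibitem{IU} A.~Ishii and K.~Ueda, \emph{Dimer models and exceptional
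collections}, arXiv:0911.4529.

\bibitem{Kawamata} Y.~Kawamata, \emph{Derived categories of toric
varieties}, Michigan Math. J. \textbf{54} (2006).

\bibitem{King} A.~King, \emph{Tilting bundles on some rational surfaces},
preprint (1997).

\bibitem{LVY} Q.~Liu, J.~Vit\'oria and D.~Yang, \emph{Gluing silting
objects}, Nagoya Math. J. \textbf{216} (2014), arXiv:1206.4882.

\bibitem{PS} C.~Peskine and L.~Szpiro, \emph{Dimension projective finie
et cohomologie locale}, Publ. Math. IH\'ES \textbf{42} (1973).

\bibitem{PN} N.~Prabhu-Naik, \emph{Tilting bundles on toric Fano
fourfolds}, J. Algebra \textbf{471} (2017).

\bibitem{Reid} M.~Reid, \emph{Decomposition of toric morphisms}, in
Arithmetic and Geometry II, Birkh\"auser (1983).

\bibitem{Rickard} J.~Rickard, \emph{Morita theory for derived
categories}, J. Lond. Math. Soc. \textbf{39} (1989).

\bibitem{Uehara} H.~Uehara, \emph{Exceptional collections on toric Fano
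threefolds and birational geometry}, Internat. J. Math. \textbf{25}
(2014).

\bibitem{VdB} M.~Van den Bergh, \emph{Non-commutative crepant
resolutions}, in The Legacy of Niels Henrik Abel, Springer (2004).

\end{thebibliography}

\end{document}
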